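\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\had}{\widehat{\mathrm{ad}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title[Anti-pre-Lie Poisson bialgebras via triangular matrices]
{Manin triples of transposed Poisson algebras and anti-pre-Lie Poisson bialgebras via block triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


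\begin{abstract}
Liu and Bai proved that Manin triples of transposed Poisson algebras, certain matched pairs, and anti-pre-Lie Poisson bialgebras are equivalent structures. We give a short proof, valid over every field of characteristic different from $2$. On the double $A\oplus A^*$, the anti-pre-Lie Poisson identities are adjoints of the transposed Poisson identities. The elements of $A$ act on the double by block triangular matrices, and the seven bialgebra conditions are the upper right corners of these identities. The theorem on anti-pre-Lie bialgebras is a special case. Finally we show that two of the seven conditions are redundant if the characteristic is also different from $5$.
\end{abstract}

\subjclass[2020]{17A30, 17B62, 17B63, 17D25}

\keywords{transposed Poisson algebra; anti-pre-Lie Poisson algebra; commutative 2-cocycle; Manin triple; bialgebra}

\maketitle

\tableofcontents

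\allowdisplaybreaks

\section{Introduction}

The purpose of this paper is a short and self-contained proof of the theorem of Liu and Bai \cite{LB} that identifies Manin triples of transposed Poisson algebras with anti-pre-Lie Poisson bialgebras.

\subsection{Transposed Poisson algebras and anti-pre-Lie Poisson algebras}

We give names to the expressions that define the two kinds of algebras, because we shall evaluate them in algebras where they are not yet known to vanish.

\begin{defi}(\cite{BBGW})
Let $V$ be a vector space with a commutative product $\cdot$ and a skew-symmetric bracket $[-,-]$. It is a \textbf{transposed Poisson algebra} if the following expressions vanish for all $u,v,w\in V$:
\begin{align*}
S(u,v,w)&=(u\cdot v)\cdot w-u\cdot(v\cdot w),\\
J(u,v,w)&=[[u,v],w]+[[v,w],u]+[[w,u],v],\\
T(u,v,w)&=2w\cdot[u,v]-[w\cdot u,v]-[u,w\cdot v].
\end{align*}
\end{defi}

\begin{defi}(\cite{LB2022})
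Let $V$ be a vector space with a commutative product $\cdot$ and a second product $\circ$, and put $[u,v]=u\circ v-v\circ u$. It is an \textbf{anti-pre-Lie Poisson algebra} if $S$ and the following expressions vanish for all $u,v,w\in V$:
\begin{align*}
P(u,v,w)&=u\circ(v\circ w)-v\circ(u\circ w)+[u,v]\circ w,\\
C(u,v,w)&=[u,v]\circ w+[v,w]\circ u+[w,u]\circ v,\\
Q(u,v,w)&=2[u,v]\cdot w-v\cdot(u\circ w)+u\cdot(v\circ w),\\
N(u,v,w)&=2u\circ(v\cdot w)-(w\cdot u)\circ v-w\cdot(u\circ v).
\end{align*}
The identities $P=C=0$ alone define an \textbf{anti-pre-Lie algebra} $(V,\circ)$.
\end{defi}

\subsection{Manin triples and bialgebras}

Lie bialgebras \cite{Dri}, commutative and cocommutative infinitesimal bialgebras \cite{Bai} and Poisson bialgebras \cite{NB} are all described by algebra structures on $A\oplus A^*$ for which the natural pairing is invariant. For transposed Poisson algebras, Liu and Bai found that the pairing should be invariant for the product but a commutative 2-cocycle for the bracket. Their main result \cite[Corollary 3.32]{LB} concerns anti-pre-Lie Poisson algebras $A$ and $A^*$. It says that four conditions are equivalent: they come from such a Manin triple; they form a matched pair of anti-pre-Lie Poisson algebras; they form a matched pair of transposed Poisson algebras; they form an anti-pre-Lie Poisson bialgebra. The precise statement is Theorem~\ref{thm:main} below.

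The proof in \cite{LB} develops representations and matched pairs for three classes of algebras. It settles the anti-pre-Lie case first, imports the commutative case from \cite{Bai}, and dualizes the remaining matched pair equations term by term. Liu, Bai and Guo \cite{LBG} have recently placed the anti-pre-Lie case in a wider framework, again by way of matched pairs. We know of no other proof of the full theorem.

\subsection{Adjoint operators and triangular matrices}

Our proof rests on two observations about the double $D=A\oplus A^*$.

First, multiplication by $u$ is self-adjoint, and $u\circ-$ is the adjoint of $[u,-]$. Hence $P$ is an adjoint of $J$, while $Q$ and $N$ are adjoints of $T$. Both kinds of algebra structure on $D$ therefore amount to the vanishing of the same three $4$-linear forms.

Second, an element $x\in A$ acts on $D$ by block triangular matrices whose upper right corners are the coproducts of $x$. The three forms vanish automatically unless two of their arguments lie in $A$ and two in $A^*$. The remaining values are the corners of seven quadratic expressions in these matrices, and the corners are the bialgebra conditions exactly as they are written.

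No dual representations, matched pair equations or earlier bialgebra theorems enter the argument. The anti-pre-Lie case becomes a corollary instead of a preliminary step.

The general ideas have a history. Defining bialgebras through the double goes back to Drinfeld \cite{Dri}, and to Zhelyabin \cite{Zhe} for other varieties; see also \cite{Abe}. Sorting a quartic obstruction by its degree in $A^*$ is the mechanism of the big bracket \cite{KS}. Exchanging an input with the output is the idea behind cyclic operads \cite{GK}, and Ward \cite[Section 9]{Ward} extends the correspondence between Manin triples and bialgebras to that setting. The triangular form of the adjoint action on a double is familiar from Poisson-Lie theory; see for instance \cite{KlS}. Lemma~\ref{lem:sub} and the passage from a transposed Poisson algebra with a suitable form to an anti-pre-Lie Poisson algebra are due to Liu and Bai \cite{LB2022}; we reprove them. Our contribution is the direct argument for the explicit conditions of \cite{LB}, together with Proposition~\ref{pro:red}.

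\subsection{Layout of the paper}

Section~\ref{S2} introduces the three forms and the double, and deals with Manin triples and matched pairs. Section~\ref{S3} computes the corners, proves the theorem, and removes two redundant conditions. The Appendix compares our definitions with the lists of equations in \cite{LB}.

All vector spaces are finite-dimensional over a field of characteristic different from $2$. In any algebra we write
\[
M_uv=u\cdot v,\qquad L_uv=u\circ v,\qquad R_uv=v\circ u,\qquad \ad_uv=[u,v].
\]
The transpose of a linear map $F$ is $F^\top$, the flip of $A\otimes A$ is $\tau$, and $\cyc$ is the sum over cyclic permutations of $u,v,w$. References to \cite{LB} follow its arXiv version.

\section{Manin triples of transposed Poisson algebras}\label{S2}

We show that in the presence of an invariant form the two systems of identities are equivalent. We then construct the only possible double of $A$ and $A^*$ and write its multiplications as matrices.

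\subsection{Invariant bilinear forms and the defining identities}

In this subsection $V$ has a commutative product $\cdot$ and a product $\circ$ with commutator $[-,-]$. No further identity is assumed. By inspection, $J$ and $C$ are alternating, $T$, $P$ and $Q$ are skew-symmetric in their first two variables, and
\begin{equation}\label{eq:Ssym}
S(u,v,w)=-S(w,v,u)=S(u,w,v)-S(w,u,v).
\end{equation}

\begin{lem}\label{lem:sub}
If $P=0$, then $J=2C$. If $Q=N=0$, then $T=0$. In particular, if $(V,\cdot,\circ)$ is an anti-pre-Lie Poisson algebra, then $(V,\cdot,[-,-])$ is a transposed Poisson algebra, called the \textbf{sub-adjacent} one.
\end{lem}

\begin{proof}
For the first claim, add the equations $\cyc P=C+\cyc u\circ[v,w]$ and $J=C-\cyc u\circ[v,w]$. For the second, put
\[
X=u\circ(v\cdot w)-v\circ(u\cdot w),\qquad Y=(w\cdot u)\circ v-(w\cdot v)\circ u,\qquad Z=w\cdot[u,v].
\]
Then
\[
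N(u,w,v)-N(v,w,u)-Q(u,v,w)=2X-2Z,\qquad N(u,v,w)-N(v,u,w)=2X-Y-Z.
\]
So $X=Y=Z$, and $T(u,v,w)=2Z-X-Y=0$.
\end{proof}

\begin{defi}
A nondegenerate symmetric bilinear form $\la-,-\ra$ is \textbf{invariant} on $(V,\cdot,\circ)$ if
\begin{equation}\label{eq:inv}
\la u\cdot v,w\ra=\la v,u\cdot w\ra,\qquad \la u\circ v,w\ra=\la v,[u,w]\ra,\qquad\forall u,v,w\in V.
\end{equation}
In other words, $M_u$ is self-adjoint and $L_u$ is the adjoint of $\ad_u$.
\end{defi}

Given an invariant form, define three $4$-linear forms on $V$ by
\begin{gather*}
\alpha(u,v,w,t)=\la S(u,v,w),t\ra,\qquad \beta(u,v,w,t)=\la J(u,v,w),t\ra,\\
\gamma(u,v,w,t)=\la T(u,v,w),t\ra.
\end{gather*}

\begin{lem}\label{lem:adj}
For all $u,v,w,t\in V$,
\begin{align*}
\alpha(u,v,w,t)&=-\alpha(v,w,t,u),\\
\beta(u,v,w,t)&=\la P(u,v,t),w\ra,\\
\gamma(u,v,w,t)&=\la Q(u,v,t),w\ra=\la N(u,t,w),v\ra.
\end{align*}
\end{lem}

\begin{proof}
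The first line holds because $\alpha(u,v,w,t)=\la u\cdot v,w\cdot t\ra-\la v\cdot w,u\cdot t\ra$. The others hold because each operator on the left below has the operator on its right as its adjoint:
\begin{align*}
J(u,v,-)&=\ad_{[u,v]}-\ad_u\ad_v+\ad_v\ad_u, & P(u,v,-)&=L_{[u,v]}-L_vL_u+L_uL_v,\\
T(u,v,-)&=2M_{[u,v]}+\ad_vM_u-\ad_uM_v, & Q(u,v,-)&=2M_{[u,v]}+M_uL_v-M_vL_u,\\
T(u,-,w)&=2M_w\ad_u-\ad_{w\cdot u}-\ad_uM_w, & N(u,-,w)&=2L_uM_w-L_{w\cdot u}-M_wL_u.\qedhere
\end{align*}
\end{proof}

\begin{pro}\label{pro:forms}
Suppose that $(V,\cdot,\circ)$ has an invariant form. Then $(V,\cdot,[-,-])$ is a transposed Poisson algebra if and only if $\alpha=\beta=\gamma=0$, and this holds if and only if $(V,\cdot,\circ)$ is an anti-pre-Lie Poisson algebra.
\end{pro}

\begin{proof}
The first equivalence is nondegeneracy. By Lemma~\ref{lem:adj}, the three forms also vanish exactly when $S=P=Q=N=0$. In that case $J=0$, so $C=0$ by Lemma~\ref{lem:sub}.
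\end{proof}

\subsection{The double, Manin triples and matched pairs}

Equip $A\oplus A^*$ with the nondegenerate symmetric form $\la x+a,y+b\ra=b(x)+a(y)$. From now on $x,y,z$ denote elements of $A$, and $a,b$ denote elements of $A^*$ unless stated otherwise.

\begin{defi}(\cite{LB})
A \textbf{Manin triple of transposed Poisson algebras} is a transposed Poisson algebra structure on $A\oplus A^*$ such that $A$ and $A^*$ are subalgebras and
\[
\la u\cdot v,w\ra=\la u,v\cdot w\ra,\qquad \cyc\la[u,v],w\ra=0,\qquad\forall u,v,w\in A\oplus A^*.
\]
The last equation says that the form is a \textbf{commutative 2-cocycle}. The \textbf{induced product} $\circ$ is defined by $\la u\circ v,w\ra=\la v,[u,w]\ra$.
\end{defi}

For any skew-symmetric bracket, the product defined by this formula satisfies
\begin{equation}\label{eq:cocycle}
\la[u,v]-u\circ v+v\circ u,w\ra=\cyc\la[u,v],w\ra.
\end{equation}
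So the cocycle condition says precisely that the bracket is the commutator of $\circ$. In particular, the form of a Manin triple is invariant for $\cdot$ and the induced product.

\begin{defi}\label{defi:mp}
Let $A$ and $B$ be algebras, with linear maps $\mu_A,\rho_A,l_A,r_A:A\to\End(B)$ and $\mu_B,\rho_B,l_B,r_B:B\to\End(A)$. Extend their operations to $A\oplus B$ by setting, for $x\in A$ and $b\in B$,
\begin{equation}\label{eq:mp}
\begin{aligned}
x\cdot b=b\cdot x&=\mu_A(x)b+\mu_B(b)x, &\qquad [x,b]=-[b,x]&=\rho_A(x)b-\rho_B(b)x,\\
x\circ b&=l_A(x)b+r_B(b)x, & b\circ x&=l_B(b)x+r_A(x)b.
\end{aligned}
\end{equation}
The maps $\mu,\rho$ form a \textbf{matched pair of transposed Poisson algebras} if $(A\oplus B,\cdot,[-,-])$ is a transposed Poisson algebra. The maps $\mu,l,r$ form a \textbf{matched pair of anti-pre-Lie Poisson algebras} if $(A\oplus B,\cdot,\circ)$ is an anti-pre-Lie Poisson algebra. Matched pairs of Lie algebras and of anti-pre-Lie algebras are defined in the same way.
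\end{defi}

Now let $A$ and $A^*$ be anti-pre-Lie Poisson algebras. Define $\Delta,\delta:A\to A\otimes A$ by
\[
\la\Delta(x),a\otimes b\ra=\la x,a\cdot b\ra,\qquad \la\delta(x),a\otimes b\ra=\la x,a\circ b\ra.
\]
We regard a tensor $s\in A\otimes A$ as the map $A^*\to A$ with $\la s(b),a\ra=\la s,a\otimes b\ra$. Then
\begin{equation}\label{eq:dict}
(F\otimes G)s=FsG^\top,\qquad \tau s=s^\top,\qquad\forall F,G\in\End(A).
\end{equation}
Put $\eta(x)=\delta(x)^\top-\delta(x)$. Operators on $A\oplus A^*$ will carry a hat, to distinguish them from operators on $A$ or $A^*$.

\begin{lem}\label{lem:double}
There is a unique way to extend $\cdot$ and $\circ$ from $A$ and $A^*$ to $D=A\oplus A^*$ so that $\cdot$ is commutative and $\la-,-\ra$ is invariant. In this algebra, called the \textbf{double},
\begin{equation}\label{eq:mat}
\begin{aligned}
\hM_x&=\begin{pmatrix}M_x&\Delta(x)\\0&M_x^\top\end{pmatrix}, &\qquad
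\had_x&=\begin{pmatrix}\ad_x&-\delta(x)^\top\\0&L_x^\top\end{pmatrix},\\
\hL_x&=\begin{pmatrix}L_x&-\delta(x)\\0&\ad_x^\top\end{pmatrix}, &
\hR_x&=\begin{pmatrix}R_x&\eta(x)\\0&-R_x^\top\end{pmatrix}.
\end{aligned}
\end{equation}
The operations of $D$ are those of Eq.~\eqref{eq:mp} for $B=A^*$ and, on both $A$ and $A^*$,
\begin{equation}\label{eq:actions}
\mu(u)=M_u^\top,\qquad \rho(u)=L_u^\top,\qquad l(u)=\ad_u^\top,\qquad r(u)=-R_u^\top.
\end{equation}
\end{lem}

\begin{proof}
Invariance requires
\begin{equation}\label{eq:forced}
\begin{aligned}
\la x\cdot b,y\ra&=\la b,x\cdot y\ra, &\qquad \la x\cdot b,a\ra&=\la x,b\cdot a\ra,\\
\la[x,b],y\ra&=\la b,x\circ y\ra, & \la[b,x],a\ra&=\la x,b\circ a\ra.
\end{aligned}
\end{equation}
These equations determine $\cdot$ and $[-,-]$ on $D$, and the bracket determines $\circ$ by Eq.~\eqref{eq:inv}. This proves uniqueness.

For existence, define the operations in just this way. The form $\la u\cdot v,w\ra$ is symmetric in its three arguments by Eq.~\eqref{eq:forced}. The alternating form $\cyc\la[u,v],w\ra$ vanishes on triples from one summand, which is isotropic. On $(x,y,b)$ it equals $\la[x,y]+y\circ x-x\circ y,b\ra=0$, and it vanishes on $(a,b,x)$ by the symmetry between $A$ and $A^*$. So the bracket is the commutator of $\circ$, by Eq.~\eqref{eq:cocycle}. The new product $\circ$ agrees with the given one on $A$, since $\la y,[x,z]\ra=0$ and $\la y,[x,b]\ra=\la x\circ y,b\ra$. The same holds on $A^*$.

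The matrices $\hM_x$ and $\had_x$ restate Eq.~\eqref{eq:forced}. The adjoint of $\left(\begin{smallmatrix}F&s\\0&G\end{smallmatrix}\right)$ is $\left(\begin{smallmatrix}G^\top&s^\top\\0&F^\top\end{smallmatrix}\right)$, which gives $\hL_x$, and $\hR_x=\hL_x-\had_x$. The lower right blocks give Eq.~\eqref{eq:actions} on $A$, and symmetry gives it on $A^*$.
\end{proof}

In the notation of \cite{LB}, the maps in Eq.~\eqref{eq:actions} are $-\mathcal L_\cdot^*$, $-\mathcal L_\circ^*$, $-\ad^*$ and $\mathcal R_\circ^*$.

\section{Anti-pre-Lie Poisson bialgebras}\label{S3}

We recognize the bialgebra conditions as corners of matrices and deduce the theorem of Liu and Bai. We then show that two of the conditions may be dropped.

\subsection{The compatibility conditions as corners}

\begin{defi}(\cite{LB})\label{defi:bi}
Let $A$ and $A^*$ be anti-pre-Lie Poisson algebras, with $\Delta$ and $\delta$ as above. Then $(A,\cdot,\circ,\Delta,\delta)$ is an \textbf{anti-pre-Lie Poisson bialgebra} if, for all $x,y\in A$,
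\begin{align}
&\Delta(x\cdot y)-(M_x\otimes\id)\Delta(y)-(\id\otimes M_y)\Delta(x)=0,\tag{B1}\label{B1}\\
&(\id-\tau)\big(\delta(x\circ y)-(L_x\otimes\id+\id\otimes L_x)\delta(y)+(\id\otimes R_y)\delta(x)\big)=0,\tag{B2}\label{B2}\\
&\delta([x,y])-(\id\otimes\ad_x-L_x\otimes\id)\delta(y)+(\id\otimes\ad_y-L_y\otimes\id)\delta(x)=0,\tag{B3}\label{B3}\\
&(2L_x\otimes\id-\id\otimes\ad_x)\Delta(y)+(M_y\otimes\id-2\,\id\otimes M_y)\delta(x)+\delta(x\cdot y)=0,\tag{B4}\label{B4}\\
&2\Delta([x,y])+(\id\otimes\ad_y)\Delta(x)-(\id\otimes\ad_x)\Delta(y)\notag\\*
&\qquad+(M_y\otimes\id)\delta(x)-(M_x\otimes\id)\delta(y)=0,\tag{B5}\label{B5}\\
&2(\id\otimes M_y)\delta(x)-2(L_x\otimes\id)\Delta(y)+\Delta(x\circ y)+(R_y\otimes\id)\Delta(x)\notag\\*
&\qquad+\tau(M_x\otimes\id)\delta(y)-(\id\otimes M_x)\delta(y)=0,\tag{B6}\label{B6}\\
&(\tau-\id)\big(2\delta(x\cdot y)-(M_x\otimes\id+\id\otimes M_x)\delta(y)-(\id\otimes R_y)\Delta(x)\big)=0.\tag{B7}\label{B7}
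\end{align}
For anti-pre-Lie algebras $A$ and $A^*$, Eqs.~\eqref{B2} and \eqref{B3} alone define an \textbf{anti-pre-Lie bialgebra}.
\end{defi}

Eq.~\eqref{B1} is the condition for a commutative and cocommutative infinitesimal bialgebra. In Eq.~\eqref{B5} we have corrected a misprint of \cite{LB}; see Remark~\ref{rmk:misprint}.

For $x,y\in A$, consider the following operators on $D$:
\begin{align*}
E_1&=S(x,y,-)=\hM_{x\cdot y}-\hM_x\hM_y,\\
E_2&=P(x,-,y)=\hL_x\hR_y-\hR_{x\circ y}+\hR_y\had_x,\\
E_3&=P(x,y,-)=\hL_x\hL_y-\hL_y\hL_x+\hL_{[x,y]},\\
E_4&=N(x,-,y)=2\hL_x\hM_y-\hL_{x\cdot y}-\hM_y\hL_x,\\
E_5&=Q(x,y,-)=2\hM_{[x,y]}-\hM_y\hL_x+\hM_x\hL_y,\\
E_6&=N(x,y,-)=2\hL_x\hM_y-\hR_y\hM_x-\hM_{x\circ y},\\
E_7&=N(-,y,x)=2\hR_{x\cdot y}-\hR_y\hM_x-\hM_x\hR_y.
\end{align*}
The \textbf{corner} $c(E)\in A\otimes A$ of an operator $E$ on $D$ is its upper right block. Thus $\la Eb,a\ra=\la c(E),a\otimes b\ra$.

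\begin{lem}\label{lem:corner}
For $i=1,\dots,7$, the left side of Eq.~{\rm(B$i$)} equals $\pm c(E_i)$.
\end{lem}

\begin{proof}
The corner of $\left(\begin{smallmatrix}F&s\\0&G\end{smallmatrix}\right)\left(\begin{smallmatrix}F'&s'\\0&G'\end{smallmatrix}\right)$ is $Fs'+sG'$. So Eq.~\eqref{eq:mat} gives
\begin{align*}
c(E_1)&=\Delta(x\cdot y)-M_x\Delta(y)-\Delta(x)M_y^\top,\\
c(E_2)&=L_x\eta(y)+\delta(x)R_y^\top-\eta(x\circ y)-R_y\delta(x)^\top+\eta(y)L_x^\top,\\
c(E_3)&=-L_x\delta(y)-\delta(x)\ad_y^\top+L_y\delta(x)+\delta(y)\ad_x^\top-\delta([x,y]),\\
c(E_4)&=2L_x\Delta(y)-2\delta(x)M_y^\top+\delta(x\cdot y)+M_y\delta(x)-\Delta(y)\ad_x^\top,\\
c(E_5)&=2\Delta([x,y])+M_y\delta(x)-\Delta(y)\ad_x^\top-M_x\delta(y)+\Delta(x)\ad_y^\top,\\
c(E_6)&=2L_x\Delta(y)-2\delta(x)M_y^\top-R_y\Delta(x)-\eta(y)M_x^\top-\Delta(x\circ y),\\
c(E_7)&=2\eta(x\cdot y)-R_y\Delta(x)-\eta(y)M_x^\top-M_x\eta(y)+\Delta(x)R_y^\top.
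\end{align*}
By Eq.~\eqref{eq:dict}, these are the seven left sides, with the sign reversed for $i=3$ and $i=6$. For $i=2$ and $i=7$, use that $\tau$ commutes with $F\otimes\id+\id\otimes F$ and that $\Delta(x)^\top=\Delta(x)$.
\end{proof}

\begin{pro}\label{pro:bi}
Let $A$ and $A^*$ be anti-pre-Lie Poisson algebras. Their double $D$ is an anti-pre-Lie Poisson algebra if and only if Eqs.~\eqref{B1}--\eqref{B7} hold.
\end{pro}

\begin{proof}
If $D$ is an anti-pre-Lie Poisson algebra, then every $E_i$ is zero, and Lemma~\ref{lem:corner} gives the seven equations. Conversely, suppose that all the corners vanish. By Proposition~\ref{pro:forms}, it suffices to show that $\alpha$, $\beta$ and $\gamma$ vanish when each argument lies in $A$ or in $A^*$.

Suppose first that three arguments lie in the same summand. By Lemma~\ref{lem:adj} and skew-symmetry, the value is, up to sign, the pairing of the remaining argument with one of $S,J,T,P,Q,N$ evaluated at those three. This is zero, because all six expressions vanish on $A$ and on $A^*$ by hypothesis and Lemma~\ref{lem:sub}.

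Otherwise two arguments $x,y$ lie in $A$ and two arguments $a,b$ lie in $A^*$. Lemma~\ref{lem:adj} gives
\begin{equation}\label{eq:table}
\begin{aligned}
\alpha(x,y,b,a)&=\la E_1b,a\ra,\\
\beta(x,b,a,y)&=\la E_2b,a\ra, &\qquad \beta(x,y,a,b)&=\la E_3b,a\ra,\\
\gamma(x,a,y,b)&=\la E_4b,a\ra, & \gamma(x,y,a,b)&=\la E_5b,a\ra,\\
\gamma(x,a,b,y)&=\la E_6b,a\ra, & \gamma(b,a,x,y)&=\la E_7b,a\ra,
\end{aligned}
\end{equation}
and all of these are zero. This covers every arrangement for $\beta$, which is alternating in its first three arguments, and for $\gamma$, which is skew-symmetric in its first two. For $\alpha$, rotating the arguments leaves only one further case, and Eq.~\eqref{eq:Ssym} gives $\alpha(x,b,y,a)=\alpha(x,y,b,a)-\alpha(y,x,b,a)=0$.
\end{proof}

\subsection{The equivalence theorem}

\begin{thm}[Liu and Bai, {\cite[Corollary 3.32]{LB}}]\label{thm:main}
Let $(A,\cdot,\circ)$ and $(A^*,\cdot,\circ)$ be anti-pre-Lie Poisson algebras, and let $\Delta,\delta$ be the duals of the products of $A^*$. The following are equivalent.
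\begin{enumerate}
\item There is a Manin triple of transposed Poisson algebras on $A\oplus A^*$ which, with $\cdot$ and its induced product $\circ$, contains $A$ and $A^*$ as anti-pre-Lie Poisson subalgebras.
\item The maps $\mu,l,r$ of Eq.~\eqref{eq:actions} make $A$ and $A^*$ a matched pair of anti-pre-Lie Poisson algebras.
\item The maps $\mu,\rho$ of Eq.~\eqref{eq:actions} make the sub-adjacent algebras of $A$ and $A^*$ a matched pair of transposed Poisson algebras.
\item $(A,\cdot,\circ,\Delta,\delta)$ is an anti-pre-Lie Poisson bialgebra.
\end{enumerate}
Moreover, every Manin triple of transposed Poisson algebras arises in this way.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:double}, condition (2) says that $D$ is an anti-pre-Lie Poisson algebra, and (3) says that $D$ is a transposed Poisson algebra. So (2) is equivalent to (3) by Proposition~\ref{pro:forms}, and to (4) by Proposition~\ref{pro:bi}. If (3) holds, then $D$ is a Manin triple as in (1), by Eqs.~\eqref{eq:inv} and \eqref{eq:cocycle}. Conversely, a Manin triple as in (1) equals $D$ by the uniqueness in Lemma~\ref{lem:double}, so (3) holds.

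Finally, any Manin triple is an anti-pre-Lie Poisson algebra for its induced product, by Proposition~\ref{pro:forms}. Since $\la x\circ y,z\ra=\la y,[x,z]\ra=0$, we have $A\circ A\subseteq A^\perp=A$, and likewise for $A^*$. Hence $A$ and $A^*$ are anti-pre-Lie Poisson subalgebras satisfying (1).
\end{proof}

If $\cdot$ is zero on $A$ and on $A^*$, then it is zero on $D$, and only Eqs.~\eqref{B2} and \eqref{B3} remain. This special case is the other equivalence theorem of Liu and Bai.

\begin{cor}[{\cite[Corollary 2.16]{LB}}]
For anti-pre-Lie algebras $A$ and $A^*$, the following are equivalent.
\begin{enumerate}
\item There is a Lie bracket on $A\oplus A^*$ for which $\la-,-\ra$ is a commutative 2-cocycle and whose induced product extends those of $A$ and $A^*$.
\item The maps $l,r$ of Eq.~\eqref{eq:actions} form a matched pair of anti-pre-Lie algebras.
\item The maps $\rho$ of Eq.~\eqref{eq:actions} form a matched pair of the commutator Lie algebras.
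\item $(A,\circ,\delta)$ is an anti-pre-Lie bialgebra.
\end{enumerate}
\end{cor}

\begin{rmk}\label{rmk:misprint}
In the arXiv version of \cite{LB}, the two terms of Eq.~\eqref{B5} that contain $\ad$ are printed with $\delta$ in place of $\Delta$. The matched pair equation from which it is derived there is $\gamma(x,y,a,b)=0$, and this gives $\Delta$. The correction is necessary. Take $\dim A\geq2$ and nonzero $e\in A$, $f\in A^*$, and put
\[
x\cdot y=0,\qquad \Delta=0,\qquad x\circ y=f(x)y,\qquad \delta(x)=e\otimes x.
\]
Then $a\circ b=a(e)b$, and both $A$ and $A^*$ are anti-pre-Lie algebras. Eq.~\eqref{B2} reads $(1-2+1)f(x)(\id-\tau)(e\otimes y)=0$, and Eq.~\eqref{B3} reads $(1-2+1)\,e\otimes[x,y]=0$. The other five conditions are trivial, so the Manin triple exists. But the printed equation would demand $2e\otimes[x,y]=0$ for all $x,y$, which is false.
\end{rmk}

\subsection{Redundancy of two compatibility conditions}

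The following observation is not needed for Theorem~\ref{thm:main}, but it shortens Definition~\ref{defi:bi}.

\begin{pro}\label{pro:red}
If the characteristic is not $5$, then Eqs.~\eqref{B4} and \eqref{B6} imply Eqs.~\eqref{B5} and \eqref{B7}.
\end{pro}

\begin{proof}
By invariance, $\gamma(u,v,w,t)=2\la[u,v],w\cdot t\ra+\la v\circ t,w\cdot u\ra-\la u\circ t,w\cdot v\ra$. Hence
\begin{equation}\label{eq:32}
3\cyc\gamma(u,v,w,t)=6\cyc\la[u,v],w\cdot t\ra=2\cyc\gamma(u,v,t,w).
\end{equation}
By Eq.~\eqref{eq:table}, the hypotheses say that $\gamma$ vanishes whenever its first two arguments lie in different summands and its last two do too. So Eq.~\eqref{eq:32} at $(x,y,a,b)$ reduces to $3\gamma(x,y,a,b)=2\gamma(x,y,b,a)$. Exchanging $a$ and $b$ and combining the two equations gives $9\gamma(x,y,a,b)=4\gamma(x,y,a,b)$. Thus $\gamma(x,y,a,b)=0$, which is Eq.~\eqref{B5}. The same argument at $(b,a,x,y)$ gives Eq.~\eqref{B7}.
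\end{proof}

\section*{Appendix: Comparison with the definitions of Liu and Bai}

In \cite{LB}, matched pairs and coalgebras are defined by lists of equations. We record why these lists agree with Definitions~\ref{defi:mp} and \ref{defi:bi}.

Since $A$ and $B$ are subalgebras of $A\oplus B$ of the required kind, the defining expressions need only be tested on mixed triples. Let $x,y\in A$ and $b\in B$. By the symmetries listed before Lemma~\ref{lem:sub}, it suffices to test the expressions in the table below, and their mirror images with $A$ and $B$ exchanged. The first four rows concern transposed Poisson algebras. The first row and the last eight concern anti-pre-Lie Poisson algebras. Substituting Eq.~\eqref{eq:mp} and separating components gives, up to sign and the names of the variables, the indicated equations of \cite{LB}.

\begin{center}
\small
\begin{tabular}{l|l|l}
Expression & $B$-component (representation axiom) & $A$-component (matched pair equation)\\ \hline
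$S(y,x,b)$ & $\mu_A(y\cdot x)=\mu_A(y)\mu_A(x)$ & commutative case in Section 3.2, 2nd\\
$J(x,y,b)$ & $\rho_A([x,y])=[\rho_A(x),\rho_A(y)]$ & Lie case in Section 2.1, 2nd\\
$T(y,b,x)$ & Definition 3.1, 1st & Definition 3.17(3), 1st\\
$T(x,y,b)$ & Definition 3.1, 2nd & Definition 3.17(3), 2nd\\ \hline
$P(x,y,b)$ & Definition 2.1, 1st & Definition 2.5, 1st\\
$P(x,b,y)$ & Definition 2.1, 2nd & Definition 2.5, 2nd\\
$C(x,y,b)$ & Definition 2.1, 3rd & Definition 2.5, 3rd\\
$Q(x,y,b)$ & Definition 3.11, 2nd & Definition 3.19(3), 1st\\
$Q(x,b,y)$ & Definition 3.11, 1st & Definition 3.19(3), 2nd\\
$N(x,y,b)$ & Definition 3.11, 5th & Definition 3.19(3), 3rd\\
$N(x,b,y)$ & Definition 3.11, 4th & Definition 3.19(3), 4th\\
$N(b,x,y)$ & Definition 3.11, 3rd & Definition 3.19(3), 5th
\end{tabular}
\end{center}

For example, the two components of $T(x,y,b)$ are
\begin{gather*}
2\mu_A([x,y])b-\rho_A(x)\mu_A(y)b+\rho_A(y)\mu_A(x)b,\\
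2\mu_B(b)[x,y]-[\mu_B(b)x,y]-\rho_B(\mu_A(x)b)y-[x,\mu_B(b)y]+\rho_B(\mu_A(y)b)x.
\end{gather*}
The mirror images give the representation axioms for $B$ and the other half of each list. In the last equation of \cite[Definition 3.17]{LB}, $\mu_A(y)$ is to be read as $\mu_A(x)$.

Finally, pair the coalgebra axioms of \cite[Definitions 2.11 and 3.28]{LB} with $a\otimes b\otimes c\in(A^*)^{\otimes3}$. Cocommutativity and coassociativity become commutativity and $S=0$ on $A^*$. The other four axioms become $P=0$, $C=0$, $Q=0$ and $N=0$, in this order, where the term $(\delta\otimes\id)\delta$ in the last axiom is to be read as $(\Delta\otimes\id)\delta$. So these axioms say that $A^*$ is an anti-pre-Lie Poisson algebra, as in Definition~\ref{defi:bi}.

\end{document}
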